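\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Cw}{\mathcal C_w}
\newcommand{\Cconv}{\mathcal C_w^{\rm conv}}
\newcommand{\Cbar}{\bar{\mathcal C}^{\rm conc}}
\newcommand{\Tp}{\mathbf T_\beta^+}
\newcommand{\Tm}{\mathbf T_\beta^-}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fD}{\mathfrak D}
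\newcommand{\SBB}{{\rm SBB}}
\newcommand{\id}{{\rm id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Schr\"odinger--Bass Bridge from Its Dual Potential:\\
A Direct Proof of Duality and Attainment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Henry-Labord\`ere, Loeper, Mazhar, Pham and
Touzi on the Schr\"odinger--Bass bridge: strong duality, primal and dual attainment, and
the characterization of the solution by the Schr\"odinger--Bass system. We maximize the
reduced dual functional, obtain both marginal conditions from one variation, and build a
semimartingale whose cost equals the dual value. Only finite-dimensional convex analysis
and It\^o calculus are needed. The argument covers all marginals with finite second moment
and all values of the volatility penalty. It also shows that two clauses of the original
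statement must be amended.
\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard ways to join two probability measures by a process that stays close
to Brownian motion. The Schr\"odinger bridge keeps the Brownian volatility and pays for the
drift, see \cite{Fol85,Leo14}. The stretched Brownian motion has no drift and pays for the
volatility, see \cite{BBHK20,BBST23}. The Schr\"odinger--Bass bridge (SBB) problem on
$[0,T]$ pays for both, with relative weight $\beta>0$. Henry-Labord\`ere, Loeper, Mazhar,
Pham and Touzi \cite[Theorem~3.1]{HLMPT} established strong duality for this problem. For
$\beta T>1$ they also obtained optimizers, and described the optimal process as the image of
a Schr\"odinger bridge under gradients of convex functions; see \cite{PDE} for a derivation
by PDE methods.

The cost does not satisfy the coercivity condition of the general theory in \cite{TT13}, and
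we know of two ways around this. In \cite{HLMPT}, duality comes first, from the convexity and
continuity of the value as a function of the terminal law. Measurable selection, dynamic
programming and a verification theorem then reduce the dual problem, and attainment is
proved separately. Hasenbichler, Pammer and Thonhauser \cite{HPT} identify the problem with a
static weak transport problem. They develop infimal convolution and deconvolution for such
problems and use the duality theory of weak transport \cite{BPRS}. This gives existence and
uniqueness for every $\beta>0$.

The purpose of this paper is to show that no duality theorem is needed. We find a maximizer
$\hat\phi$ of the reduced dual functional and construct from it an admissible process whose
cost is the value of $\hat\phi$. Weak duality then gives all the assertions at once. Three
observations keep the argument short.
\begin{itemize}
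\item If a potential is normalized so that its Moreau transform has mean zero under the
terminal law, it lies above a fixed parabola. This gives compactness for every $\beta$.
\item If the terminal potential and the starting point of the underlying Schr\"odinger bridge
are varied together, one inequality yields both marginal conditions.
\item The optimal process is a convex combination of that bridge and a square-integrable
martingale. Its continuity and integrability up to both endpoints follow without estimates
on the potential near the endpoints.
\end{itemize}

The validity for all $\beta$ and the uniqueness of the potential are already in \cite{HPT};
our contribution is the proof. From \cite{HLMPT} we take the reduced dual problem, the idea of
maximizing it directly, the form of the optimal process, the coupling in
Lemma~\ref{lem:weak}\,(1), and the two convexity arguments in Lemma~\ref{lem:reg}\,(1)--(2).
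All that we use is proved below. Recovering a transport map from the Euler--Lagrange equation
of a dual problem is Gangbo's method \cite{Gan94}, and a similar scheme is used for moment
measures in \cite{CK15}. The martingale property of the optimal drift and its expression by a
conditional expectation are familiar from F\"ollmer's process \cite{Fol85,Leh13}.

Two clauses of \cite[Theorem~3.1]{HLMPT} fail if read literally, even when $\beta T>1$. The
optimal terminal potential may take the value $-\infty$, and the transport map at time $0$ may
be one-to-one only on a set of full measure. Our statement makes these two amendments, and
Remark~\ref{rem:amend} shows that they cannot be avoided.

Section~\ref{sec:SBB} sets up the problems and Section~\ref{sec:main} states the theorem.
Section~\ref{sec:weak} proves weak duality and Section~\ref{sec:red} collects the properties of
dual potentials. The dual problem is solved in Section~\ref{sec:dual} and the primal problem in
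Section~\ref{sec:primal}.

\section{The Schr\"odinger--Bass transport problem}\label{sec:SBB}

We follow the notation of \cite{HLMPT}. Fix $\beta,T>0$ and $\mu_0,\mu_T\in\Pc_2(\R^d)$, and put
\[
q:=\tfrac\beta2|\cdot|^2,\qquad w:=1+|\cdot|^2,\qquad
\Nc_s:=(2\pi s)^{-d/2}e^{-|\cdot|^2/2s}.
\]

\subsection{The primal problem}

Let $X$ be the canonical process on $\Omega=C([0,T],\R^d)$. A law $\P$ on $\Omega$ belongs to
$\Pc$ if
\[
X_t=X_0+\int_0^t\alpha_s\,\dd s+\int_0^t\sigma_s\,\dd W_s,\qquad 0\le t\le T,
\]
where $W$ is a $\P$-Brownian motion, $(\alpha,\sigma)$ is progressively measurable for the
canonical filtration with values in $\R^d\times\mathbb S^d_+$, and
$\int_0^T(|\alpha_t|+|\sigma_t|^2)\dd t<\infty$ a.s. We write $\Pc(\mu_0,\mu_T)$ for the laws in
$\Pc$ with $X_0\sim\mu_0$ and $X_T\sim\mu_T$, and $\Pc(\delta_x)$ for those with $X_0=x$ and
$X_T\in L^2$. With the Frobenius norm on matrices,
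\[
\SBB:=\inf_{\P\in\Pc(\mu_0,\mu_T)}J^0(\P),\qquad
J^0(\P):=\E^\P\int_0^T\Big(\frac12|\alpha_t|^2+\frac\beta2|\sigma_t-I_d|^2\Big)\dd t .
\]

\subsection{The dual problem}

For a Borel function $\psi:\R^d\to[-\infty,\infty)$ bounded above by a multiple of $w$, set
\[
V_0^\psi(x):=\sup_{\P\in\Pc(\delta_x)}\big\{\E^\P[\psi(X_T)]-J^0(\P)\big\},\qquad
\fD(\psi):=\mu_T(\psi)-\mu_0(V_0^\psi),
\]
with $\fD(\psi):=-\infty$ if $\mu_T(\psi)=-\infty$. We read $\mu_0(V_0^\psi)$ as an outer
integral. Measurability plays no role, since we only compare $V_0^\psi$ with measurable
functions. Let $\Cw$ be the space of continuous real functions $\psi$ with $\psi/w$ bounded.
The dual problem is
\[
\Vc:=\sup_{\psi\in\Cw}\fD(\psi).
\]

\subsection{The reduced and the relaxed dual problems}

Define
\[
\Tp[\phi](x):=\inf_y\{\phi(y)+q(x-y)\},\qquad
\Tm[\psi](y):=\sup_x\{\psi(x)-q(x-y)\},
\]
and $u^\phi_s:=\log(\Nc_s*e^\phi)\in(-\infty,\infty]$ for $s>0$, with $u_0^\phi:=\phi$. Let
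$\Cconv:=\{\phi\in\Cw:\phi+q\text{ is convex}\}$. The reduced dual problem is
\[
\Vc_{\rm red}:=\sup_{\phi\in\Cconv}\fJ(\phi),\qquad
\fJ(\phi):=\mu_T\big(\Tp[\phi]\big)-\mu_0\big(\Tp[u_T^\phi]\big).
\]
On $\Cconv$, the functional $\fJ$ equals $-\infty$ outside
\[
\Phi:=\{\phi\in\Cconv:\ u^\phi_T\not\equiv+\infty\}.
\]
On $\Phi$ it takes values in $[-\infty,\infty)$, by the bound $\Tp[\phi]\le\phi(0)+q$ and
Lemma~\ref{lem:reg}\,(2) below. We use the same formula for bounded continuous $\phi$.

Let $\Cbar$ be the set of upper semicontinuous $\psi:\R^d\to[-\infty,\infty)$, not identically
$-\infty$, such that $\psi-q$ is concave and $\mu_0(\Tp[u_T^{\Tm[\psi]}])<\infty$. The relaxed
dual problem is
\[
\bar\Vc:=\sup_{\psi\in\Cbar}\fD(\psi).
\]
In \cite{HLMPT} the elements of $\Cbar$ are required to be finite. As in \cite{HPT}, we drop
this requirement. The value $\bar\Vc$ turns out to be the same.

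\subsection{The SBB system}\label{sec:system}

To $\phi\in\Phi$ we attach the following objects, omitting $\phi$ from the notation when no
confusion can arise:
\[
f:=\phi+q,\qquad \psi:=\Tp[\phi]=q-f^*(\beta\,\cdot),\qquad
v_t:=\Tp[u_{T-t}],\qquad \theta_t:=\frac1{1+\beta(T-t)} .
\]
Here $f^*$ is the convex conjugate. Since $f$ is convex with quadratic growth, the map
\[
\sX_T:=\tfrac1\beta\nabla f=\id+\tfrac1\beta\nabla\phi
\]
is defined Lebesgue-a.e.\ and has linear growth. Let $\sY_T(x)$ be the set of minimizers in the
definition of $\psi(x)$. At every point $z$ where $f$ is differentiable,
\begin{equation}\label{eq:fenchel}
\psi(x)\le\phi(z)+q(x-z),\qquad\text{with equality if and only if }x=\sX_T(z).
\end{equation}
For $t<T$ and $u_{T-t}(y)<\infty$, consider the probability measure
\[
K_t(y,\dd z):=e^{\phi(z)-u_{T-t}(y)}\Nc_{T-t}(z-y)\,\dd z ,
\]
and put, wherever the integral converges absolutely,
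\begin{equation}\label{eq:Xt}
\sX_t(y):=(1-\theta_t)\,y+\theta_t\int\sX_T(z)\,K_t(y,\dd z).
\end{equation}
By Lemma~\ref{lem:reg}, this is the map $\id+\frac1\beta\nabla u_{T-t}$ of \cite{HLMPT} whenever
$u_{T-t}$ is finite everywhere. The same lemma shows that
$\sY_t:=\id-\frac1\beta\nabla v_t$ is well defined for $t<T$, and that $u_T$ is finite on the
range of $\sY_0$. Finally, let
\[
m_0:=\sY_0\#\mu_0,\qquad \nu_0:=e^{-u_T}m_0,\qquad \nu_t:=\Nc_t*\nu_0,\qquad m_T:=e^\phi\nu_T .
\]
The measure $\nu_0$ is non-zero and $\sigma$-finite, and $m_T=\int K_0(y,\cdot)\,m_0(\dd y)$ by
Tonelli's theorem. We say that $\phi$ \emph{solves the SBB system} if
\begin{equation}\label{eq:system}
\frac{\dd\,\sY_0\#\mu_0}{\dd\nu_0}=e^{u_T},\qquad
\mu_T=\sX_T\#m_T,\qquad
\sX_0\circ\sY_0=\id\quad\mu_0\text{-a.e.}
\end{equation}
The first equation holds by the choice of $\nu_0$, and forces that choice. The third is
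implicit in the notation $\sX_0=\sY_0^{-1}$ of \cite{HLMPT}.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\beta,T>0$ and $\mu_0,\mu_T\in\Pc_2(\R^d)$.

\smallskip\noindent
{\rm (i)} $\SBB=\Vc=\bar\Vc=\Vc_{\rm red}\in[0,\infty)$. The value $\bar\Vc$ does not change if
only finite potentials are admitted.

\smallskip\noindent
{\rm (ii)} The optimizers are described as follows.
\begin{itemize}
\item[{\rm (a)}] $\Vc_{\rm red}$ has a maximizer $\hat\phi\in\Cconv$, unique up to an additive
constant, and $\hat\phi\in\Phi$. The potential $\hat\psi:=\Tp[\hat\phi]$ lies in $\Cbar$ and
attains $\bar\Vc$. It is finite everywhere if and only if $\mu_T$ is not carried by a closed
half-space.

\item[{\rm (b)}] $\SBB$ has a minimizer $\hat\P\in\Pc(\mu_0,\mu_T)$.

\item[{\rm (c)}] Take $\phi=\hat\phi$ in Section~\ref{sec:system}. The map $\sY_t$ is Lipschitz
for every $t<T$. For $0<t<T$ it is a bijection of $\R^d$ with inverse
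$\sX_t=\id+\frac1\beta\nabla u_{T-t}$. The same holds at $t=0$ if $u_T$ is finite everywhere.
In all cases $\sY_0$ is one-to-one on a set of full $\mu_0$-measure, with inverse $\sX_0$.

Let $\mathbf R$ be the law of a Brownian motion $Y$ with $Y_0\sim m_0$. Then
\begin{equation}\label{eq:density}
\frac{\dd\hat\Q}{\dd\mathbf R}\Big|_{\Fc_t}=Z_t:=e^{u_{T-t}(Y_t)-u_T(Y_0)},\qquad 0\le t\le T,
\end{equation}
defines a probability measure under which, for a Brownian motion $W$,
\begin{equation}\label{eq:SDE}
Y_t=Y_0+\int_0^t\nabla u_{T-s}(Y_s)\,\dd s+W_t,\qquad 0\le t\le T.
\end{equation}
The process $X_t:=\sX_t(Y_t)$ is a.s.\ continuous on $[0,T]$, satisfies $Y_T\in\sY_T(X_T)$, and
has law $\hat\P$ under $\hat\Q$.

\item[{\rm (d)}] A function $\phi\in\Phi$ maximizes $\fJ$ if and only if it solves the SBB
system \eqref{eq:system}.
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{sec:primal}.

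\begin{rem}[The two amendments]\label{rem:amend}
In \cite[Theorem~3.1]{HLMPT}, $\hat\psi$ is said to be finite and $\sY_0$ to be one-to-one.

The first assertion fails for every compactly supported $\mu_T$, by (ii-a). For instance, if
$\mu_T=\delta_0$, then $\hat\phi=-q$ up to a constant, and $\hat\psi=-\infty$ away from the origin.

For the second, take $d=T=1$, $\beta=4$ and $\phi(z)=\frac12z^2-2\log(1+z^2)$. Then
$\phi''\ge-3$, and $u_T$ is finite only at $0$. Hence $\phi\in\Phi$ and $\sY_0\equiv0$. The
measure $K_0(0,\dd z)$ is proportional to $(1+z^2)^{-2}\dd z$, so
$\mu_T:=\sX_T\#K_0(0,\cdot)$ has a finite second moment, and $\sX_0(0)=0$ by symmetry. For
$\mu_0=\delta_0$ the system \eqref{eq:system} holds. Thus $\phi$ is the optimal potential,
although $\sY_0$ is constant. For $\mu_0=\delta_1$ only the third equation fails, and $\phi$ is
not optimal. So that equation cannot be left out of (ii-d).
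\end{rem}

\section{Proof of weak duality}\label{sec:weak}

If $\phi$ is bounded and continuous, then $u=u^\phi$ is bounded, continuous up to $s=0$, and
smooth for $s>0$. The heat equation for $e^u$ reads
\begin{equation}\label{eq:HJ}
\partial_su=\tfrac12\big(\Delta u+|\nabla u|^2\big).
\end{equation}
For general $\phi\in\Cw$ we use the truncations $\phi^{[n]}:=(\phi\wedge n)\vee(-n)$, which
satisfy
\begin{equation}\label{eq:trunc}
|\phi^{[n]}|\le|\phi|,\qquad
u_T^{\phi^{[n]}}\le\log\big(e^{u_T^\phi}+e^{-n}\big),\qquad
\Tp[\phi^{[n]}]\ge\Tp[\phi\wedge n]=\Tp[\phi]\wedge n .
\end{equation}

\begin{lemma}\label{lem:weak}
{\rm (1)} If $\phi\in\Cw$ and $\psi=\Tp[\phi]$, then $V_0^\psi\le\Tp[u_T^\phi]$. Consequently
$\fJ(\phi)\le\fD(\psi)$ when $\phi$ is bounded or belongs to $\Phi$.

\noindent
{\rm (2)} $\fD(\psi)\le\SBB$ for all $\psi\in\Cw\cup\Cbar$.
\end{lemma}

\begin{proof}
(1) Fix $x,y\in\R^d$ and $\P\in\Pc(\delta_x)$ with $J^0(\P)<\infty$, and let
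$Y_t:=y+\int_0^t\alpha_s\dd s+W_t$. We first check the easy half of the Bou\'e--Dupuis formula
\cite{BD98}:
\begin{equation}\label{eq:BD}
\E[\phi(Y_T)]\le u_T^\phi(y)+\frac12\E\int_0^T|\alpha_t|^2\dd t .
\end{equation}
For bounded $\phi$, It\^o's formula and \eqref{eq:HJ} show that
$u_{T-t}(Y_t)-\frac12\int_0^t|\alpha_s|^2\dd s$ has drift
$-\frac12|\alpha_t-\nabla u_{T-t}(Y_t)|^2\le0$ on $[0,T)$. This process is continuous on $[0,T]$
and dominated by an integrable variable, so \eqref{eq:BD} holds. For general $\phi$, apply this
to $\phi^{[n]}$ and let $n\to\infty$, using \eqref{eq:trunc} and $Y_T\in L^2$.

Next, $X_T-Y_T=x-y+\int_0^T(\sigma_t-I_d)\dd W_t$, so
\[
\E[q(X_T-Y_T)]=q(x-y)+\frac\beta2\E\int_0^T|\sigma_t-I_d|^2\dd t .
\]
Add this to \eqref{eq:BD} and use $\psi(X_T)\le\phi(Y_T)+q(X_T-Y_T)$. We obtain
$\E[\psi(X_T)]-J^0(\P)\le u_T^\phi(y)+q(x-y)$. Now optimize over $y$ and $\P$.

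(2) We may assume $\psi\in L^1(\mu_T)$. Let $\P\in\Pc(\mu_0,\mu_T)$ have finite cost. For
$\mu_0$-a.e.\ $x$, its conditional law $\P^x$ given $X_0=x$ belongs to $\Pc(\delta_x)$ and has
the same characteristics. Integrating $V_0^\psi(x)\ge\E^{\P^x}[\psi(X_T)]-J^0(\P^x)$ gives
$\fD(\psi)\le J^0(\P)$.
\end{proof}

\section{Properties of the reduced dual}\label{sec:red}

Let $\phi\in\Cconv$, $t<T$, $s:=T-t$ and $\theta:=\theta_t\in(0,1)$. Completing the square gives
\[
e^{\phi(z)}\Nc_s(z-y)=\theta^{d/2}e^{-\theta q(y)}\,e^{f(z)}\Nc_{\theta s}(z-\theta y).
\]
Thus $K_t(y,\dd z)$ is proportional to $e^{f(z)}\Nc_{\theta s}(z-\theta y)\dd z$, and
\begin{equation}\label{eq:square}
u_s(y)=\frac d2\log\theta-\theta q(y)+\log\int e^{f(\theta y+z)}\Nc_{\theta s}(z)\,\dd z .
\end{equation}

\begin{lemma}\label{lem:reg}
Let $\phi\in\Phi$.
\begin{itemize}
\item[{\rm (1)}] There is a constant $C_0=C_0(\beta,T,d)$ such that
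\[
\phi(z)\le C_0+u_T(y)+\frac{(|z-y|+1)^2}{2T}\qquad\text{for all }y,z\in\R^d .
\]
The function $u$ is finite, smooth and solves \eqref{eq:HJ} on $(0,T)\times\R^d$.
\item[{\rm (2)}] For $t<T$, $v_t$ has a Lipschitz gradient, so $v_t\in\Cw$ and $\sY_t$ is
Lipschitz. The point $\sY_t(x)$ is the unique minimizer of $u_{T-t}+q(x-\cdot)$.
\item[{\rm (3)}] Suppose that $0<t<T$, or that $t=0$ and $u_T$ is finite everywhere. Then
$\sX_t=\id+\frac1\beta\nabla u_{T-t}$, the matrix $D\sX_t$ is symmetric positive definite, and
$\sX_t$ is the inverse of $\sY_t$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The function $\exp(\phi+q(\cdot-z))$ is convex. Its value at $z$ is therefore at most its
average over the unit ball $B$ centred at $z$, which gives
$e^{\phi(z)}\le e^{\beta/2}|B|^{-1}\int_Be^\phi$. On $B$ we have
$\Nc_T(\cdot-y)\ge(2\pi T)^{-d/2}e^{-(|z-y|+1)^2/2T}$, and the bound follows. Choosing $y$ with
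$u_T(y)<\infty$, we see that $\phi-|\cdot|^2/2r$ is bounded above for every $0<r<T$. So
$\Nc_s*e^\phi$ is finite for $s<T$ and can be differentiated under the integral sign.

(2) The last term of \eqref{eq:square} is convex in $y$ by H\"older's inequality, and lower
semicontinuous by Fatou's lemma. Since $\theta<1$, the function $G:=u_s+q$ is proper, lower
semicontinuous and strongly convex. Hence $G^*$ is finite with Lipschitz gradient
\cite[Proposition~12.60]{RW}, and $\nabla G^*(\beta x)$ is the unique minimizer of
$u_s+q(x-\cdot)$. It remains to note that $v_t=q-G^*(\beta\,\cdot)$.

(3) In both cases $e^\phi\Nc_s$ has exponential moments of all orders, so $u_s$ is smooth.
Differentiating and then integrating by parts, which is allowed as $\phi$ is locally Lipschitz
and $\nabla\phi$ has linear growth, we get
\[
\nabla u_s(y)=\int\frac{z-y}s\,K_t(y,\dd z)=\int\nabla\phi(z)\,K_t(y,\dd z).
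\]
Therefore $\int\sX_T(z)K_t(y,\dd z)=y+(s+\frac1\beta)\nabla u_s(y)$. As
$s+\frac1\beta=\frac1{\beta\theta}$, definition \eqref{eq:Xt} becomes
$\sX_t=\id+\frac1\beta\nabla u_s=\frac1\beta\nabla G$. The other claims follow from the strong
convexity of $G$ and from $\sY_t=\nabla G^*(\beta\,\cdot)$.
\end{proof}

\begin{lemma}\label{lem:approx}
For $\phi\in\Phi$, the potentials $\psi_n:=\Tp[\phi^{[n]}]$ belong to $\Cw\cap\Cbar$, and
$\liminf_n\fD(\psi_n)\ge\fJ(\phi)$.
\end{lemma}

\begin{proof}
The function $\psi_n$ is bounded and $\psi_n-q$ is concave, which gives the first claim. By
Lemma~\ref{lem:weak}\,(1) and \eqref{eq:trunc},
\[
\fD(\psi_n)\ge\fJ(\phi^{[n]})\ge\mu_T(\psi\wedge n)
-\mu_0\Big(\log\big(e^{u_T\circ\sY_0}+e^{-n}\big)+q(\id-\sY_0)\Big).
\]
By Lemma~\ref{lem:reg}\,(2), the last integrand has quadratic growth and decreases to $v_0$. So
the right-hand side tends to $\fJ(\phi)$ by monotone convergence.
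\end{proof}

\section{Dual attainment}\label{sec:dual}

In this section $\theta:=\theta_0=1/(1+\beta T)$.

\begin{proposition}\label{prop:exist}
The supremum $\Vc_{\rm red}$ is attained by some $\hat\phi\in\Phi$.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{Bounds.} Since $\fJ(0)=0$, there are $\phi_n\in\Phi$ with
$0\le\fJ(\phi_n)\to\Vc_{\rm red}$. Write $v^n:=\Tp[u_T^{\phi_n}]$. Adding a constant to $\phi_n$
does not change $\fJ(\phi_n)$, so we may assume that
\[
\mu_T(\Tp[\phi_n])=0,\qquad\text{and thus}\qquad\mu_0(v^n)=-\fJ(\phi_n)\le0 .
\]
Let $b$ be the mean of $\mu_T$. Integrating $\Tp[\phi_n](x)\le\phi_n(y)+q(x-y)$ against
$\mu_T(\dd x)$ gives
\begin{equation}\label{eq:lower}
\phi_n(y)+q(y)\ge\beta\,b\cdot y-\mu_T(q).
\end{equation}
By \eqref{eq:square} and Jensen's inequality,
$u_T^{\phi_n}(y)\ge\frac d2\log\theta-\theta q(y)+\beta\theta\,b\cdot y-\mu_T(q)$. As $\theta<1$,
there are $\delta,C>0$, independent of $n$, such that
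\begin{equation}\label{eq:coercive}
u_T^{\phi_n}(y)+q(x-y)\ge\delta|y|^2-Cw(x),\qquad x,y\in\R^d .
\end{equation}
Since $\mu_0(v^n)\le0$, some point $x_n$ satisfies $v^n(x_n)+Cw(x_n)\le C\mu_0(w)$. Let $y_n$ be
the minimizer in the definition of $v^n(x_n)$. Then
\[
\delta|y_n|^2\le C\mu_0(w),\qquad u_T^{\phi_n}(y_n)\le v^n(x_n)\le C\mu_0(w).
\]
Lemma~\ref{lem:reg}\,(1) with $y=y_n$, together with \eqref{eq:lower}, now gives $|\phi_n|\le C'w$
with $C'$ independent of $n$. The functions $\phi_n+q$ are convex, so along a subsequence
$\phi_n\to\hat\phi\in\Cconv$ locally uniformly \cite[Theorem~10.9]{Roc}.

\smallskip
{\bf 2.} \emph{Passage to the limit.} By the definition of $\Tp$ as an infimum,
$\limsup_n\Tp[\phi_n]\le\Tp[\hat\phi]$. Also $\Tp[\phi_n]\le C'+q$. Fatou's lemma gives
$\mu_T(\Tp[\hat\phi])\ge0$.

Next fix $x$ with $\liminf_nv^n(x)<\infty$, and take a subsequence realizing this lower limit. By
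\eqref{eq:coercive} the minimizers $y'_n$ for $v^n(x)$ are bounded, so we may assume
$y_n'\to y$. Fatou's lemma, applied to $\int e^{\phi_n(z)}\Nc_T(z-y_n')\dd z$, yields
\[
\liminf_nv^n(x)\ge u_T^{\hat\phi}(y)+q(x-y)\ge\Tp[u_T^{\hat\phi}](x).
\]
Since $v^n\ge-Cw$, Fatou's lemma again gives
$\mu_0(\Tp[u_T^{\hat\phi}])\le\liminf_n\mu_0(v^n)=-\Vc_{\rm red}$. Hence $\hat\phi\in\Phi$ and
$\fJ(\hat\phi)\ge\Vc_{\rm red}$.
\end{proof}

\begin{proposition}\label{prop:EL}
Every maximizer $\phi\in\Phi$ of $\fJ$ solves the SBB system.
\end{proposition}

\begin{proof}
Note that $\psi\in L^1(\mu_T)$, because $\fJ(\phi)\ge0$. Let $X_0\sim\mu_0$ and
$Y_0:=\sY_0(X_0)$. Let $Y_T$ have conditional law $K_0(Y_0,\cdot)$ given $X_0$, and put
$\xi:=\sX_T(Y_T)$. Then $Y_T\sim m_T$, and we must prove that
\begin{equation}\label{eq:goal}
\xi\sim\mu_T,\qquad X_0=(1-\theta)Y_0+\theta\,\E[\xi\mid X_0].
\end{equation}

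{\bf 1.} \emph{Varying the potential.} Fix a bounded continuous $g_0$ and put
$g:=g_0-|\cdot|$. For $0<\eps\le1$ let $\phi_\eps:=\Tm[\psi+\eps\beta g]$, so that
\[
f_\eps(z):=\phi_\eps(z)+q(z)=\sup_x\big\{\beta x\cdot z-f^*(\beta x)+\eps\beta g(x)\big\}.
\]
This function is convex, has an affine minorant, and is at most $f+\eps\beta|g_0|_\infty$. Hence
$\phi_\eps\in\Phi$. The definitions of $\mathbf T_\beta^\pm$ also give
\begin{equation}\label{eq:terminal}
\Tp[\phi_\eps]\ge\psi+\eps\beta g .
\end{equation}
For $|a|\le1$, set $\Lambda_z(x):=\beta x\cdot z-f^*(\beta x)-f(z)\le0$ and
\[
\Delta_\eps(z,a):=f_\eps(z+\eps a)-f(z)=\sup_x\big\{\Lambda_z(x)+\eps\beta\,(g(x)+a\cdot x)\big\}.
\]
The term $-|x|$ in $g$ ensures that $g(x)+a\cdot x\le|g_0|_\infty$. We claim that
\begin{equation}\label{eq:danskin}
\frac{\Delta_\eps(z,a)}{\eps\beta}\le|g_0|_\infty,\qquad
\lim_{\eps\downarrow0}\frac{\Delta_\eps(z,a)}{\eps\beta}=g(\sX_T(z))+a\cdot\sX_T(z),
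\end{equation}
whenever $f$ is differentiable at $z$. The bound is clear. For the limit, $\Lambda_z$ is concave
and upper semicontinuous, and by \eqref{eq:fenchel} it vanishes only at $\sX_T(z)$. It is thus
bounded away from zero on each sphere centred at $\sX_T(z)$, and by concavity also outside that
sphere. So for small $\eps$ the supremum may be restricted to any given ball around $\sX_T(z)$,
and the limit follows from the continuity of $g$.

\smallskip
{\bf 2.} \emph{Varying the starting point.} Let $y=\sY_0(x)$ and $|a|\le1$. We use
$y+\eps a/\theta$ as a competitor in the infimum defining $\Tp[u_T^{\phi_\eps}](x)$. By
\eqref{eq:square} and the form of $K_0$ stated just before it,
\[
u_T^{\phi_\eps}\Big(y+\frac{\eps a}\theta\Big)-u_T(y)
=\log\int e^{\Delta_\eps(z,a)}K_0(y,\dd z)-\eps\beta\,a\cdot y-\frac{\eps^2}\theta q(a).
\]
Moreover $q(x-y-\eps a/\theta)-q(x-y)=\eps\beta\,a\cdot(y-x)/\theta+\eps^2q(a)/\theta^2$. Adding
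the two identities and using $\log r\le r-1$, we get
\begin{equation}\label{eq:initial}
\Tp[u_T^{\phi_\eps}](x)-v_0(x)\le\int\big(e^{\Delta_\eps(z,a)}-1\big)K_0(y,\dd z)
+\eps\beta\,a\cdot\frac{(1-\theta)y-x}\theta+\frac{\eps^2\beta}{2\theta^2}.
\end{equation}

{\bf 3.} \emph{The variational inequality.} Let $H$ be a Borel function of $X_0$ with values in
the unit ball, and put $R:=((1-\theta)Y_0-X_0)/\theta\in L^2$. Use \eqref{eq:initial} with
$x=X_0$ and $a=H$. Together with \eqref{eq:terminal} and $\fJ(\phi_\eps)\le\fJ(\phi)$, this gives
\[
\mu_T(g)\le\E\Big[\frac{e^{\Delta_\eps(Y_T,H)}-1}{\eps\beta}\Big]+\E[H\cdot R]
+\frac{\eps}{2\theta^2}.
\]
The first integrand is bounded above uniformly in $\eps$, and $Y_T$ has a density. By
\eqref{eq:danskin} and Fatou's lemma,
\begin{equation}\label{eq:VI}
\mu_T(g)\le\E[g(\xi)+H\cdot\xi]+\E[H\cdot R].
\end{equation}
With $H=0$ we get $\mu_T(g_0)-\E[g_0(\xi)]\le\mu_T(|\cdot|)$. The left-hand side is linear in
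$g_0$ and the right-hand side does not depend on $g_0$, so the left-hand side vanishes. Thus
$\xi\sim\mu_T$. Now \eqref{eq:VI} reduces to $\E[H\cdot(\xi+R)]\ge0$ for all $H$. Hence
$\E[\xi+R\mid X_0]=0$, which completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Primal attainment}\label{sec:primal}

\begin{proposition}\label{prop:primal}
Let $\phi\in\Phi$ solve the SBB system. Then \eqref{eq:density} defines a probability measure
$\hat\Q$ under which \eqref{eq:SDE} holds. The process $X_t=\sX_t(Y_t)$ is a.s.\ continuous on
$[0,T]$, and $X-Y$ is a square-integrable $\hat\Q$-martingale. The law $\hat\P$ of $X$ belongs to
$\Pc(\mu_0,\mu_T)$, and $J^0(\hat\P)=\fJ(\phi)$.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{The process.} Let $(\Fc_t)$ be the augmented filtration of $Y$ under $\mathbf R$.
By the martingale representation theorem, all its martingales have continuous versions. By the
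Markov property, $Z_t=\E^{\mathbf R}[Z_T\mid\Fc_t]$ for each $t$, and $Z_0=1$. So
$\hat\Q:=Z_T\mathbf R$ is a probability measure equivalent to $\mathbf R$. The process $Z$ is
continuous on $(0,T)$ by Lemma~\ref{lem:reg}\,(1), so it coincides with its continuous version on
$[0,T]$.

From now on $\E$ is the expectation under $\hat\Q$. By Bayes' rule, $Y_T$ has conditional law
$K_t(Y_t,\cdot)$ given $\Fc_t$. In particular $Y_0\sim m_0$ and $Y_T\sim m_T$, so that
$\sX_T(Y_T)\sim\mu_T$ by \eqref{eq:system}. The square-integrable martingale
$M_t:=\E[\sX_T(Y_T)\mid\Fc_t]$ has a continuous version, because $ZM$ is an
$\mathbf R$-martingale. Define the continuous processes
\begin{equation}\label{eq:XM}
X_t:=(1-\theta_t)Y_t+\theta_tM_t,\qquad
\alpha_t:=\beta(X_t-Y_t)=\beta\theta_t(M_t-Y_t),\qquad 0\le t\le T .
\end{equation}
By \eqref{eq:Xt} and $\theta_T=1$, we have $X_t=\sX_t(Y_t)$ a.s.\ for each $t\in[0,T]$, and hence
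for all $t$ simultaneously by continuity on $(0,T)$. Thus $X_T\sim\mu_T$. The last equation of
\eqref{eq:system} gives $X_0\sim\mu_0$ and $Y_0=\sY_0(X_0)$. By Lemma~\ref{lem:reg}\,(3),
\[
\alpha_t=\nabla u_{T-t}(Y_t),\qquad Y_t=\sY_t(X_t),\qquad 0<t<T.
\]

{\bf 2.} \emph{Its dynamics.} By It\^o's formula and \eqref{eq:HJ},
$\dd\log Z_t=\alpha_t\cdot\dd Y_t-\frac12|\alpha_t|^2\dd t$ on $(0,T)$. This extends to $[0,T]$
because $Z$ and $\alpha$ are continuous there. By Girsanov's theorem,
$W:=Y-Y_0-\int_0^\cdot\alpha_t\dd t$ is a $\hat\Q$-Brownian motion. This is \eqref{eq:SDE}, and
\begin{equation}\label{eq:logZ}
\phi(Y_T)-u_T(Y_0)=\log Z_T=\int_0^T\alpha_t\cdot\dd W_t+\frac12\int_0^T|\alpha_t|^2\dd t .
\end{equation}
By \eqref{eq:XM}, $|\alpha|\le\beta(|M|+|Y|)$. Also $Y_0\in L^2$, as $\sY_0$ is Lipschitz.
Gronwall's lemma and Doob's inequality then show that $\sup_t|Y_t|$ and $\sup_t|\alpha_t|$ belong
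to $L^2(\hat\Q)$.

Differentiating \eqref{eq:HJ} gives $\partial_s\nabla u=\frac12\Delta\nabla u+D^2u\,\nabla u$. So
It\^o's formula yields $\dd\alpha_t=D^2u_{T-t}(Y_t)\dd W_t$ on $(0,T)$. As
$\sup_t|\alpha_t|\in L^2$, for $0<t_1<t_2<T$ we have
\[
\E\int_{t_1}^{t_2}|D^2u_{T-t}(Y_t)|^2\dd t=\E|\alpha_{t_2}-\alpha_{t_1}|^2
\le4\,\E\sup_t|\alpha_t|^2 .
\]
By the continuity of $\alpha$, the equation for $\alpha$ therefore holds on $[0,T]$, with a
square-integrable integrand. Put $\sigma_t:=D\sX_t(Y_t)=I_d+\frac1\beta D^2u_{T-t}(Y_t)$ for
$0<t<T$. This matrix lies in $\mathbb S_+^d$, and on $[0,T]$
\begin{equation}\label{eq:dX}
\dd(X_t-Y_t)=(\sigma_t-I_d)\,\dd W_t,\qquad \dd X_t=\alpha_t\,\dd t+\sigma_t\,\dd W_t .
\end{equation}
Since $Y_t=\sY_t(X_t)$ for $t<T$, the processes $\alpha$, $\sigma$ and $W$ are non-anticipative
functionals of $X$. So the decomposition holds in the filtration of $X$, and
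$\hat\P\in\Pc(\mu_0,\mu_T)$.

\smallskip
{\bf 3.} \emph{Its cost.} By \eqref{eq:logZ}, \eqref{eq:dX} and It\^o's isometry,
\begin{equation}\label{eq:cost}
J^0(\hat\P)=\E\big[\phi(Y_T)-u_T(Y_0)\big]+\E\big[q(X_T-Y_T)-q(X_0-Y_0)\big]<\infty .
\end{equation}
By \eqref{eq:fenchel}, $\phi(Y_T)+q(X_T-Y_T)=\psi(X_T)$, that is, $Y_T\in\sY_T(X_T)$. By
Lemma~\ref{lem:reg}\,(2), $u_T(Y_0)+q(X_0-Y_0)=v_0(X_0)$. All these variables are integrable, and
so $J^0(\hat\P)=\mu_T(\psi)-\mu_0(v_0)=\fJ(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf 1.} \emph{Duality and attainment.} Let $\hat\phi$ be given by
Proposition~\ref{prop:exist}. It solves the SBB system by Proposition~\ref{prop:EL}, so
Proposition~\ref{prop:primal} provides $\hat\P$. By Lemma~\ref{lem:weak}\,(2) and
Lemma~\ref{lem:approx},
\[
\Vc_{\rm red}=\fJ(\hat\phi)=J^0(\hat\P)\ \ge\ \SBB\ \ge\ \max(\Vc,\bar\Vc)\ \ge\
\sup_{\psi\in\Cw\cap\Cbar}\fD(\psi)\ \ge\ \fJ(\hat\phi).
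\]
All these numbers are therefore equal, and they lie in $[0,\infty)$. Both $\Vc$ and $\bar\Vc$
dominate the supremum over $\Cw\cap\Cbar$, whose elements are finite. This proves (i) and (ii-b).

Convex biconjugation gives $\Tm[\hat\psi]=\hat\phi$, so $\hat\psi\in\Cbar$. By
Lemma~\ref{lem:weak}\,(1), $\fD(\hat\psi)\ge\fJ(\hat\phi)=\bar\Vc$, so $\hat\psi$ is optimal. Part
(ii-c) is contained in Lemma~\ref{lem:reg}, the system \eqref{eq:system} and
Proposition~\ref{prop:primal}. One direction of (ii-d) is Proposition~\ref{prop:EL}. Conversely, if
$\phi$ solves the system, Proposition~\ref{prop:primal} gives $\fJ(\phi)\ge\SBB=\Vc_{\rm red}$.

It remains to prove the two supplementary claims in (ii-a).

\smallskip
{\bf 2.} \emph{Uniqueness.} Let $\phi$ and $\phi'$ be maximizers. Build $(X,Y,Z,\hat\Q)$ from
$\phi$, and mark with a prime the objects attached to $\phi'$. Put
\[
\eta:=\sY_0'(X_0)-Y_0\in L^2(\Fc_0),\qquad Z':=e^{\phi'(Y_T+\eta)-u_T'(Y_0+\eta)},
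\]
so that $\E^{\mathbf R}[Z']=1$. We have
\[
\psi'(X_T)\le\phi'(Y_T+\eta)+q(X_T-Y_T-\eta),\qquad
v_0'(X_0)=u_T'(Y_0+\eta)+q(X_0-Y_0-\eta).
\]
As $X-Y$ is a martingale, the last expectation in \eqref{eq:cost} does not change when $Y$ is
replaced by $Y+\eta$. Hence, by Jensen's inequality,
\[
0=\fJ(\phi')-\fJ(\phi)\le\E\big[\log(Z'/Z_T)\big]\le\log\E^{\mathbf R}[Z']=0 .
\]
Given $Y_0$, the law of $Y_T$ is equivalent to Lebesgue measure. Equality in the second inequality
therefore shows that, a.s., the function $\phi'(\cdot+\eta)-\phi$ is constant. Equality in the
first, together with \eqref{eq:fenchel}, then gives
$X_T=\sX_T'(Y_T+\eta)=\sX_T(Y_T)+\eta=X_T+\eta$. So $\eta=0$, and $\phi'-\phi$ is constant.

\smallskip
{\bf 3.} \emph{Finiteness of $\hat\psi$.} The set $\{\hat\psi>-\infty\}$ is convex and carries
$\mu_T$. If it is not $\R^d$, it lies in a closed half-space. Conversely, suppose that $\mu_T$ is
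carried by $\{x:x\cdot a\le r\}$ with $a\ne0$, and let $f=\hat\phi+q$. Since $m_T$ is equivalent to
Lebesgue measure and $\sX_T\#m_T=\mu_T$, we have $a\cdot\nabla f\le\beta r$ a.e. Hence
$f(\lambda a)\le f(0)+\lambda\beta r$ for all $\lambda>0$. It follows that
$\hat\psi(x)=q(x)-f^*(\beta x)=-\infty$ whenever $x\cdot a>r$.
\end{proof}

\end{document}
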